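\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{example}{Example}

\newcommand{\psq}{\mathsf{PSeq}}

\title{A short proof of the tight bounds on the number of \\ non-equivalent parameterized squares in a word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{parameterized square} is a word whose second half is obtained from its first half by a bijective renaming of characters.
Hamai et al.\ proved that, up to such renamings, a word of length $n$ with $\sigma$ distinct characters contains fewer than $\sigma n$ parameterized squares, and that this order of growth is attained.
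Their upper bound rests on a parameterized periodicity lemma and several further lemmas on periods.
In this paper, we derive the same bound from three applications of a single elementary lemma, without any periodicity lemma or divisibility argument.
We also give a simpler lower-bound construction, which raises the leading constant from $1/16$ to $1/2$.
\end{abstract}

\section{Introduction}

Squares, the non-empty words of the form $xx$, have been studied in combinatorics on words since the work of Thue~\cite{Thue}.
Fraenkel and Simpson~\cite{FS} proved that a word of length $n$ has fewer than $2n$ distinct squares, by showing that at most two of them have their rightmost occurrence at any one position.
Ilie~\cite{Ilie} gave a short proof of this result, and Brlek and Li~\cite{BL} later reduced the bound to below $n$.

Kociumaka et al.~\cite{KRRW} extended the question to other notions of matching, among them Baker's parameterized equivalence~\cite{Baker}.
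Here two words are equivalent if a permutation of the alphabet maps one to the other, and a \emph{parameterized square} is a non-empty word with two equivalent halves.
Let $\psq(w)$ be the number of equivalence classes of parameterized squares occurring in $w$.
For a word of length $n$ with $\sigma$ distinct characters, Kociumaka et al.\ obtained $\psq(w)\le 2\sigma!\,n$.
Hamai et al.~\cite{SPIRE,Tight} then found the correct order of growth, $\Theta(\sigma n)$.

In this paper, we give short, self-contained proofs of their results.
The upper bound and its corollary are exactly theirs.

\begin{restatable}[Hamai et al.~\cite{SPIRE,Tight}]{theorem}{Upperbound}\label{thm:upper}
Every word $w$ of length $n\ge1$ with $\sigma$ distinct characters satisfies $\psq(w)<\sigma n$.
\end{restatable}

An equivalence class has at most $\sigma!$ members over the alphabet of $w$, which gives the following.

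\begin{corollary}
Such a word contains fewer than $\sigma!\cdot\sigma n$ parameterized squares that are distinct as words.
\end{corollary}

For the $\Omega(\sigma n)$ lower bound of~\cite{Tight}, the simpler construction also gives a better constant (see Table~\ref{tb:compare}).

\begin{restatable}{theorem}{Lowerbound}\label{thm:lower}
For all integers $\sigma\ge2$ and $k\ge3$, there is a word $w$ of length $n=2k\sigma$ with exactly $\sigma$ distinct characters such that
\[
\psq(w)\ \ge\ (\sigma-1)\Bigl(\frac n2-2\sigma\Bigr)\ \ge\ \frac{\sigma n}{12}.
\]
\end{restatable}

\begin{table}[t]
\centering
\begin{tabular}{l|c|c}
 & Upper bound & Lower bound \\ \hline
Kociumaka et al.~\cite{KRRW} & $2\sigma!\,n$ & -- \\
Hamai et al.~\cite{Tight} & $\sigma n$ & $(1/16-o(1))\,\sigma n$ \\
This paper & $\sigma n$ & $(1/2-o(1))\,\sigma n$
\end{tabular}
\caption{Bounds on the maximum of $\psq(w)$ for a general alphabet size. The $o(1)$ terms vanish as both $\sigma$ and $n/\sigma$ grow.}
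\label{tb:compare}
\end{table}

The proof of Theorem~\ref{thm:upper} in~\cite{Tight} uses five lemmas together with the periodicity lemma of Apostolico and Giancarlo~\cite{AG}.
It shows that one period divides certain others, extends that period along the word, and then glues overlapping periodic subwords together.
Our observation is that a period can be extended along a second period \emph{whether or not it divides the second one} (Lemma~\ref{lem:extension}), and that this can be proved directly by looking at the first mismatch.
The divisibility steps and the gluing steps then become unnecessary.

\subsection{Related work}

We keep the outer framework of Hamai et al.~\cite{Tight}: squares are charged to their rightmost occurrences as in~\cite{FS}, differences of half-lengths are periods, and the goal is to shift the shortest square by a period.
Lemma~\ref{lem:extension} is a parameterized form of a folklore fact: if an ordinary word has period $q$ and its prefix of length $p+q$ has period $p$, then the whole word has period $p$.
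The case where $p$ divides $q$ is a lemma of~\cite{Tight}, with a slightly weaker length assumption, and the general statement could be deduced from that lemma and the periodicity lemma of~\cite{Tight}.
Our direct proof borrows two ideas.
Comparing $f\circ g$ with $g\circ f$ on a prefix, and counting characters along an orbit of $f$, come from Ideguchi et al.~\cite{IHYS}.
The use of the parity of permutations comes from Hamai et al.~\cite{SPIRE,Tight}.
Our lower bound also retains an idea of~\cite{Tight}, namely recognizing a subword by two equal characters at an unusual distance.
We need only one such pair.

Recently, Hamai, Nakashima, and Inenaga~\cite{HNI} found the optimal parameterized analogue of the theorem of Fine and Wilf~\cite{FW}, sharpening the periodicity lemmas of~\cite{IHYS,SPIRE}.
Nakashima, Radoszewski, and Wale\'n~\cite{NRW} gave algorithms for reporting and counting parameterized squares, and Gawrychowski, Ghazawi, and Landau~\cite{GGL} proved a tight $\Theta(\sigma n)$ bound for distinct order-preserving squares.
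None of these results is needed below.

\section{Preliminaries}

\subsection{Words}
Throughout, $\Sigma$ is an alphabet of size $\sigma$.
A word $w$ has length $|w|$, and its characters are $w[0],\ldots,w[|w|-1]$.
We write $w[i..j)$ for the subword $w[i]\cdots w[j-1]$, which is empty if $i=j$.

\subsection{Parameterized equivalence}
Words $x,y\in\Sigma^*$ of equal length are \emph{parameterized equivalent}, written $x\approx y$, if some permutation $f$ of $\Sigma$ satisfies $y[t]=f(x[t])$ at every position $t$.
Equivalently, $x[s]=x[t]\Leftrightarrow y[s]=y[t]$ for all $s,t$.
The relation therefore does not depend on unused characters, and when studying a word $w$ we take $\Sigma$ to be its set of characters.
If $x\approx y$, then $x[i..j)\approx y[i..j)$ for all $0\le i\le j\le|x|$.
A word $x$ has a \emph{parameterized occurrence} at position $i$ of $w$ if $w[i..i+|x|)\approx x$.

\subsection{Parameterized squares}
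A word $xy$ with $x\approx y$ and $|x|\ge1$ is a \emph{parameterized square} of \emph{half-length} $|x|$.
We denote by $\psq(w)$ the number of $\approx$-classes of parameterized squares among the subwords of $w$.

\subsection{Parameterized periods}
An integer $p$ with $1\le p\le|w|$ is a \emph{p-period} of $w$, written $p\parallel w$, if $w[0..|w|-p)\approx w[p..|w|)$.
We write $p\parallel_f w$ to name the permutation, so that $w[t+p]=f(w[t])$ for $0\le t<|w|-p$.
A p-period $p$ of $w$ is also a p-period of each prefix of length at least $p$.
A parameterized square has its half-length as a p-period.

\section{Upper bound for non-equivalent parameterized squares}

\Upperbound*

As in~\cite{Tight}, this follows from a bound on the number of squares at a single position.

\begin{restatable}[Hamai et al.~\cite{SPIRE,Tight}]{theorem}{PrefixSquares}\label{thm:prefix}
Let $w$ be a word with $\sigma$ distinct characters.
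Among the prefixes of $w$ that are parameterized squares, at most $\sigma$ have position $0$ as their only parameterized occurrence in $w$.
\end{restatable}

Indeed, charge each class of parameterized squares in $w$ to the position of its rightmost parameterized occurrence.
By Theorem~\ref{thm:prefix} applied to the suffix $w[i..n)$, position $i$ receives at most $\sigma$ classes, and the last position receives none.
Hence $\psq(w)\le\sigma(n-1)<\sigma n$.

The proof of Theorem~\ref{thm:prefix} needs one lemma.

\begin{lemma}\label{lem:extension}
Let $\sigma\ge2$, and let $v$ be a prefix of $u\in\Sigma^*$.
If $p\parallel v$, $q\parallel u$, and $|v|\ge q+(\sigma-1)p$, then $p\parallel u$.
\end{lemma}

\begin{proof}
Let $p\parallel_f v$ and $q\parallel_g u$.
Suppose that the conclusion fails, and let $j\ge p$ be the first position with $u[j]\ne f(u[j-p])$.
Then $j\ge|v|$, so $i=j-p-q$ satisfies $i\ge(\sigma-2)p$.
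For $0\le t\le i$ we have $t+p<j$, and hence
\[
g(f(u[t]))=g(u[t+p])=u[t+p+q],
\qquad
f(g(u[t]))=f(u[t+q]).
\]
By the choice of $j$, these two characters are equal for $t<i$ and different for $t=i$.
Thus $g\circ f$ and $f\circ g$ agree on every character of $u[0..i)$ and disagree on $u[i]$.
In particular, $u[i]$ does not occur in $u[0..i)$.

The $\sigma-2$ characters $u[i-kp]$ with $1\le k\le\sigma-2$ are pairwise distinct: if $u[i-kp]=u[i-\ell p]$ with $k<\ell$, then applying $f^k$ gives $u[i]=u[i-(\ell-k)p]$, which we have just excluded.
So $g\circ f$ and $f\circ g$ are different permutations that agree on all but at most two characters.
They therefore differ by a transposition.
This is impossible, because they have the same sign.
\end{proof}

We now apply the lemma three times, to longer and longer prefixes.

\PrefixSquares*

\begin{proof}
If $\sigma=1$, every proper prefix occurs again at position $1$, so the claim holds.
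Let $\sigma\ge2$, and suppose that there are $\sigma+1$ such prefixes, with half-lengths $m_0<m_1<\cdots<m_\sigma$.
Then $m_\sigma<2m_0$, since otherwise $w[0..2m_0)$ would lie in the first half of the longest square and would reappear at position $m_\sigma$.

For $1\le k\le\sigma$, let $r_k=m_k-m_{k-1}$, which is less than $m_0$.
The squares of half-lengths $m_{k-1}$ and $m_k$ give, in this order,
\[
w[r_k..m_{k-1})\ \approx\ w[m_k..2m_{k-1})\ \approx\ w[0..m_{k-1}-r_k),
\]
that is, $r_k\parallel w[0..m_{k-1})$.
Let $p=\min_k r_k$.
Then $p\parallel w[0..m_0)$, and any $\sigma-1$ of the $r_k$ sum to at least $(\sigma-1)p$.
Lemma~\ref{lem:extension} now extends the p-period $p$
\begin{enumerate}
\item from $w[0..m_0)$ to $w[0..m_{\sigma-1})$ with $q=r_\sigma$, as $m_0>m_\sigma-m_0\ge r_\sigma+(\sigma-1)p$;
\item from $w[0..m_{\sigma-1})$ to $w[0..2m_0)$ with $q=m_0$, as $m_{\sigma-1}\ge m_0+(\sigma-1)p$;
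\item from $w[0..2m_0)$ to $w[0..2m_1)$ with $q=m_1$, as $2m_0>m_\sigma\ge m_1+(\sigma-1)p$.
\end{enumerate}
Since $2m_0+p\le2m_1$, it follows that $w[p..p+2m_0)\approx w[0..2m_0)$.
The shortest square thus has a parameterized occurrence at position $p\ge 1$, a contradiction.
\end{proof}

\section{Lower bound for non-equivalent parameterized squares}

\Lowerbound*

Let $\Sigma=\{0,\ldots,\sigma-1\}$ with $\sigma\ge2$.
Let $A$ be the word $0\,1\cdots(\sigma-1)$, and let $B$ be $A$ with its last two characters exchanged.
We will use $w=A^kB^k$.

Call positions $s<t$ of a word a \emph{close pair} if they carry the same character and $t-s<\sigma$.
Equivalent words have the same close pairs.

\begin{observation}\label{obs:close}
Two words over $\Sigma$ of the same length, neither having a close pair, are parameterized equivalent.
\end{observation}

\begin{proof}
Let $x$ have no close pair.
Its first $\min(\sigma,|x|)$ characters are distinct.
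For $t\ge\sigma$, both $x[t-\sigma]$ and $x[t]$ must be the one character missing from the $\sigma-1$ positions between them.
Hence $x[s]=x[t]$ exactly when $s\equiv t\pmod\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In $w=A^kB^k$, successive occurrences of a character are at distance $\sigma$, except that the two exchanged characters cross the middle of $w$ with distances $\sigma+1$ and $\sigma-1$.
So $w$ has exactly one close pair, $s=k\sigma-1$ and $t=s+\sigma-1$.
Consider the subwords
\[
w[c-m..c+m)\qquad\text{with}\qquad s<c\le t\quad\text{and}\quad\sigma<m\le(k-1)\sigma.
\]
Each lies within $w$, and contains position $s$ in its first half and position $t$ in its second half.
Neither half has a close pair, so the subword is a parameterized square by Observation~\ref{obs:close}.
Its length determines $m$, and the offset $s-c+m$ of its only close pair then determines $c$.
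These squares are therefore pairwise non-equivalent.
Their number is $(\sigma-1)(k-2)\sigma=(\sigma-1)(n/2-2\sigma)$.
This is at least $\sigma n/12$, since $\sigma-1\ge\sigma/2$ and $(k-2)\sigma\ge n/6$.
\end{proof}

The same two blocks show that Theorem~\ref{thm:prefix} is best possible for every $\sigma\ge2$.

\begin{example}\label{ex:sharp}
Let $z$ be the prefix of $AB^3$ of length $4\sigma-3$, followed by the character $\sigma-1$.
For $\sigma=3$, this is $z=\mathtt{012\,021\,021\,2}$.
The close pairs of $z$ are $(\sigma-1,\,2\sigma-2)$ and $(3\sigma-2,\,4\sigma-3)$.

We claim that $z[0..2m)$ is a parameterized square for each of the $\sigma$ values $m=\sigma,\ldots,2\sigma-1$.
For $m\le2\sigma-2$, neither half has a close pair, and Observation~\ref{obs:close} applies.
For $m=2\sigma-1$, it applies to the halves without their last characters, and in each half the last character repeats the one at offset $\sigma-1$.

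Each of these prefixes contains the first close pair.
Another parameterized occurrence would have to align this pair with the second one, and so would start at position $2\sigma-1$.
Only $2\sigma-1<2m$ characters remain there, so no other occurrence exists.
\end{example}

\section{Conclusions}

We proved the $\sigma n$ upper bound of Hamai et al.\ from one lemma on extending p-periods, and a matching $\Omega(\sigma n)$ lower bound from the words $A^kB^k$.
When $\sigma$ and $n/\sigma$ are large, the maximum of $\psq(w)/(\sigma n)$ lies between $1/2-o(1)$ and $1$, and we leave its asymptotic value open.
By Example~\ref{ex:sharp}, the upper bound cannot be improved just by lowering the maximum charge of a single position.

\end{document}
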